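\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\skel}{skel}

\title{Near-Optimal Orthogonal Drawings of Planar 4-Graphs\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has a planar orthogonal drawing exactly when it is planar and has maximum degree at most four. Let $\opt(G)$ be the least number of bends in such a drawing of an $n$-vertex graph $G$, over all its planar embeddings. For maximum degree three, $\opt(G)$ can be computed in linear time. For maximum degree four, it has been known for thirty years that computing it is NP-hard, even if an error of $n^{1-\delta}$ is allowed. We show that an error of $\eps n$ can be achieved in polynomial time for every fixed $\eps>0$. More precisely, a randomized $n^{O(1/\eps)}$-time algorithm finds a drawing with at most $(1+\eps)\opt(G)+\eps k$ bends, where $k$ is the number of vertices of degree less than four. For 4-regular graphs this is a polynomial-time approximation scheme. The result follows from an approximation scheme for planar minimum-cost flow with arbitrary, possibly nonconvex, Lipschitz edge costs. Its main tool is a separator theorem that splits a planar flow, with relative error $O(1/P)$, across an interface described by $O(P)$ bits.
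\end{abstract}

\section{Introduction}\label{se:intro}

In an \emph{orthogonal drawing} of a graph, the vertices are points and the edges follow horizontal and vertical directions. Such drawings are standard in circuit layout and in software and database diagrams, and the number of bends is their most studied quality measure~\cite{DETT}. The graphs that have crossing-free orthogonal drawings are the \emph{planar 4-graphs}, that is, the planar graphs of maximum degree at most four.

Tamassia~\cite{Tamassia} reduced bend minimization for a given planar embedding to minimum-cost flow. The choice of the embedding can change the optimum by a linear amount~\cite{DLV}, so one would like to minimize over all embeddings. We write $\opt(G)$ for the optimum in this \emph{variable embedding setting}. For maximum degree three, a sequence of algorithms~\cite{DLV,CY} ended with the linear-time algorithm of Didimo, Liotta, Ortali, and Patrignani~\cite{DLOP}, which is the starting point of this paper.

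Much less is known for general planar 4-graphs. Garg and Tamassia~\cite{GT} proved that it is NP-hard to decide whether $\opt(G)=0$, and NP-hard to approximate $\opt(G)$ with error $O(n^{1-\delta})$ for any $\delta>0$. Later exact algorithms take exponential time~\cite{BDD,MW}, or assume few vertices of degree four~\cite{DL,Ortali}, or assume bounded treewidth~\cite{DLM,DKLO}. In polynomial time one can draw every planar 4-graph with $O(n)$ bends~\cite{TT,BK}. Bl\"asius, Rutter, and Wagner~\cite{BRW} optimize over all embeddings when the first bend of each edge is free, which gives at most $\opt(G)+|E(G)|$ bends. To our knowledge, no polynomial-time algorithm was known with error below a fixed constant times $n$. We show that this constant can be made arbitrarily small.

\begin{theorem}\label{th:main}
Let $G$ be an $n$-vertex planar 4-graph with $k$ vertices of degree less than four, and let $0<\eps<1$. A randomized $n^{O(1/\eps)}$-time algorithm computes a planar orthogonal drawing of $G$ that, with probability at least $1-1/n$, has at most
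\[
(1+\eps)\opt(G)+\eps k
\]
bends.
\end{theorem}

Since $\opt(G)=O(n)$, rescaling $\eps$ gives $\opt(G)+\eps n$ bends for every planar 4-graph. For 4-regular graphs the guarantee is purely multiplicative. Unless $\mathrm{NP}=\mathrm{RP}$, the results of~\cite{GT} show that the error $\eps n$ cannot be lowered to $n^{1-\delta}$, that the term $\eps k$ cannot be dropped, and that the running time cannot be polynomial in $1/\eps$.

The usual approach to approximation in planar graphs~\cite{LT,Baker} removes few edges, solves the pieces separately, and puts the edges back. This fails for bends. If two pieces are drawn independently, their directions may drift apart along a common boundary of $\ell$ edges, and each of these edges may then need $\Theta(\ell)$ bends. One cut with $\sqrt n$ edges can already cost $\Theta(n)$. The pieces must therefore agree approximately on the flow that crosses the cut in Tamassia's network.

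The natural remedy is to route this flow through a few \emph{portals}, as in Arora's geometric approximation schemes~\cite{Arora}. For planar graphs, the closest tools are the stochastic embeddings into graphs of small treewidth of Cohen-Addad, Le, Pilipczuk, and Pilipczuk~\cite{CLPP}. These were improved by Chang et al.~\cite{CCCLPP}, and recently by Le~\cite{Le}, who obtains treewidth $O(\eps^{-1}\log n)$. However, a direct dynamic program over such an embedding records one of polylogarithmically many flow values at each portal, and so has $n^{\Theta(\log\log n)}$ states. For polynomial time we need a constant number of bits per portal on average.

The proof of Theorem~\ref{th:main} has three ingredients. $(i)$ A separator theorem in which every portal has a \emph{scale}, and the portals are connected so that positions and scales change gradually. Flow values can then be rounded coarsely, because each remainder can be passed cheaply to the next portal. $(ii)$ An approximation scheme for planar flows with nonconvex Lipschitz costs. Its recursion on random balanced cuts follows the pattern of~\cite{CLPP,CCCLPP,Le}; the rounding and the bound on the number of states are new. $(iii)$ A reduction from bend minimization to such flows. It uses the spirality technique of~\cite{DLV} and skeleton networks as in~\cite{BRW}, and it charges all errors to bends and to vertices of low degree.

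Section~\ref{se:preliminaries} fixes the terminology. Section~\ref{se:structure} states the three ingredients and derives Theorem~\ref{th:main}. They are proved in Sections~\ref{se:cuts}, \ref{se:flows}, and~\ref{se:blocks}. Section~\ref{se:conclusions} lists open problems.

\section{Preliminaries}\label{se:preliminaries}

Graphs are simple. We write $d(u,v)$ for the number of edges of a shortest path, and $\Ball(v,r)=\{u: d(u,v)\le r\}$. A vertex set $X$ is \emph{connected} if it induces a connected subgraph. The set of edges with exactly one end in $X$ is $\delta(X)$. Weights are extended to sets by summation. We write $k(G)$ for the number of vertices of $G$ of degree less than four.

\myparagraph{Planar Graphs.}
A \emph{triangulation} is a plane graph on at least four vertices whose faces are all triangles. Minimal edge cuts of a plane graph are cycles of its dual, which gives the following.

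\begin{property}\label{pr:bond}
Let $X$ and its complement be nonempty connected sets in a triangulation. Then the dual cycle $\delta(X)$ has a cyclic order in which consecutive edges lie on a common triangle. Hence every interval of this order forms a connected subgraph, its ends in $X$ form a connected set, and so do its ends outside $X$.
\end{property}

We use two known results.

\begin{theorem}[Bousquet et al.~\cite{Balls}]\label{th:balls}
Given a family of balls in a planar graph, of arbitrary radii, with at most $h$ pairwise disjoint members, one can find in polynomial time a set of $O(h)$ vertices that meets every ball of the family.
\end{theorem}

\begin{theorem}[Klein, Plotkin, and Rao~\cite{KPR}]\label{th:kpr}
Given a planar graph $(V,E)$, nonnegative edge weights $w$, and $r>0$, one can partition $V$ in polynomial time into connected sets so that vertices of the same set are at distance at most $r$ in the graph, and the edges between different sets have total weight $O(w(E)/r)$.
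\end{theorem}

\myparagraph{Flows.}
Orient the edges of a connected graph $(V,E)$ arbitrarily. A \emph{flow} is a vector $x\in\mathbb Z^E$. Its norm is $\|x\|=\sum_e|x_e|$, and $\partial x(v)$ is its net outflow at $v$. For $y\in\mathbb Z^V$ with sum zero, a flow of minimum norm with $\partial x=y$ can be computed in polynomial time. A function $f:\mathbb Z\to\mathbb Z$ is \emph{$L$-Lipschitz} if $|f(i+1)-f(i)|\le L$ for all $i$.

\myparagraph{Orthogonal Representations.}
An \emph{orthogonal representation} $H$ of a connected graph with at least one edge consists of a planar embedding with a designated external face, an integer \emph{angle} $a(c)\ge1$ for each corner $c$, and an integer \emph{rotation} $r(e)$ for each directed edge $e$. Angles are in units of $90^\circ$, and reversing an edge negates its rotation. The angles at each vertex sum to $4$. Each face, traversed with the face on the left, satisfies
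\begin{equation}\label{eq:face}
\sum_e r(e)+\sum_c\bigl(2-a(c)\bigr)=
\begin{cases}4&\text{if it is internal,}\\-4&\text{if it is external.}\end{cases}
\end{equation}
The number of bends $b(H)$ is the sum of $|r(e)|$ over the undirected edges. Every drawing yields a representation with no more bends, and every representation can be turned in polynomial time into a drawing with $b(H)$ bends~\cite{Tamassia}. So we work with representations. A representation restricts in the obvious way to each connected subgraph.

\myparagraph{SPQR-Trees.}
Let $B$ be a biconnected planar graph with at least three vertices, and root its SPQR-tree~\cite{DETT} at an edge $e_0$. Each non-root node $\mu$ has two \emph{poles} and a \emph{pertinent graph} $B_\mu$, which meets the rest of $B$ only at the poles. Its \emph{skeleton} $\skel(\mu)$ has a \emph{reference edge} between the poles and one edge for each child. The skeleton is a cycle for an S-node, a bundle of parallel edges for a P-node, and a triconnected graph for an R-node. The leaves are Q-nodes, whose pertinent graphs are single edges. The embeddings of $B$ with $e_0$ on the external face arise by choosing an embedding for each skeleton. If $B$ has maximum degree four, a P-node has at most three children and a vertex lies in the skeletons of at most two R-nodes.

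\section{Structure of the Proof of Theorem~\ref{th:main}}\label{se:structure}

\myparagraph{First ingredient: Graded cuts.}
Let $D=(V,E)$ be a triangulation. A \emph{portal} $q=(p_q,s_q)$ has a \emph{position} $p_q\in V$ and a \emph{scale} $s_q=2^i$, where $i$ is any integer. Two portals $q,q'$ are \emph{$K$-near} if
\[
\max\{d(p_q,p_{q'}),\,s_q,\,s_{q'}\}\le K\min\{s_q,s_{q'}\}.
\]

\begin{definition}
A \emph{$K$-graded cut} of $D$ consists of:
\begin{enumerate}
\item a coloring of $V\cup E$ with colors $0$ and $1$, where an incidence $(v,e)$ is called \emph{broken} if $v$ and $e$ have different colors;
\item at most three rooted trees whose nodes are portals, in which adjacent portals are $K$-near;
\item for each broken incidence $(v,e)$, one of these portals $q$, with $d(v,p_q)\le Ks_q$.
\end{enumerate}
The \emph{load} of an edge is the sum of the scales of the portals assigned to its broken incidences.
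\end{definition}

\begin{theorem}\label{th:cuts}
There is a constant $K$ with the following property. Let $D$ be an $n$-vertex triangulation, let $P\ge2$ be an integer, and let $\nu$ be a probability measure on $V\cup E$ in which no element has measure above $1/2$. In time polynomial in $n$ and $P$ one can compute a list of $K$-graded cuts such that:
\begin{itemize}
\item[(a)] each cut has $O(P)$ portals, with scales between $1/(8P^2)$ and $n$;
\item[(b)] in each cut, both color classes have measure at most $2/3$;
\item[(c)] the average load of every edge over the list is $O(1/P)$.
\end{itemize}
\end{theorem}

\myparagraph{Second ingredient: Flows with nonconvex costs.}
Graded cuts yield the following approximation scheme. The costs need not be convex, monotone, or nonnegative.

\begin{theorem}\label{th:flow}
Let $(V,E)$ be a connected planar graph with $n\ge3$ vertices. Let each edge have an $L$-Lipschitz cost function $f_e$, computable in polynomial time, and put $f(x)=\sum_ef_e(x_e)$. Given $\beta\in\mathbb Z^V$ with sum zero, an integer $M\ge1$, and $0<\eps<1$, a randomized $(nM)^{O(1/\eps)}$-time algorithm computes a flow $x$ with $\partial x=\beta$. For every fixed flow $x^*$ with $\partial x^*=\beta$ and $\|x^*\|\le M$, with probability at least $1/2$,
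\[
f(x)\le f(x^*)+\eps L\|x^*\|.
\]
\end{theorem}

\myparagraph{Third ingredient: Drawing a block.}
Let $B$ be a biconnected planar 4-graph with at least three vertices, in which some vertices of degree two are \emph{marked}. A \emph{$(v,a)$-representation} of $B$ is an orthogonal representation in which $v$ has angle $a$ in the external face, and every marked vertex has angles $1$ and $3$.

\begin{theorem}\label{th:block}
Given $B$, $v$, $a$, an integer $M\ge|V(B)|$, and $0<\eps<1$, a randomized $M^{O(1/\eps)}$-time algorithm returns a $(v,a)$-representation or nothing. If there is a $(v,a)$-representation with $b\le M$ bends, then with probability at least $1-M^{-2}$ it returns one with at most $b+\eps(b+k(B))$ bends.
\end{theorem}

To add up the errors we need one more fact. A face of a representation is \emph{plain} if it is internal, has no bends, and has only vertices of degree four. A vertex is \emph{regular} if all its faces are plain, and \emph{irregular} otherwise.

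\begin{lemma}\label{le:regular}
An orthogonal representation $H$ of a connected graph $G$ has $O(b(H)+k(G))$ irregular vertices. Every cut-vertex is irregular. If $G$ is biconnected, so is every vertex of a pair whose removal disconnects $G$.
\end{lemma}

\myparagraph{Proof of Theorem~\ref{th:main}.}
Connected components can be drawn side by side, so we describe the algorithm for a connected graph. A drawing with $O(n)$ bends can be computed in linear time~\cite{TT}, and we return it if nothing better is found. Choose $M=O(n)$ to be at least $n$ and at least the number of bends of that drawing.

Call a block \emph{nontrivial} if it is not a single edge. Mark the vertices that lie in two nontrivial blocks; they have degree two in both. Apply Theorem~\ref{th:block} to every nontrivial block and every pair $(v,a)$. Trivial blocks are drawn without bends.

Try each block as the root of the block-cut-vertex tree, and use the best representation found for it. Let $B$ be any other nontrivial block, let $v$ be its parent cut-vertex, and suppose that the parent block has $j$ edges at $v$. For $B$ use the best $(v,a)$-representation found with $a\ge j+1$.

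We attach the blocks from the root downwards, with trivial blocks last at each cut-vertex. When a block with external angle $a'$ at $v$ is attached, the current representation has a corner at $v$ with an angle $a$ such that $a+a'\ge6$. Indeed, if the new block is trivial, then $a'=4$ and some angle is at least $2$. If only its parent is trivial, then $a=4$ and $a'\ge2$. If neither is trivial, then $v$ is marked and $a=a'=3$. Insert the block into this corner, and give the two new corners positive angles with sum $a+a'-4$. The angles at $v$ still sum to $4$. In~\eqref{eq:face}, the external face of the block contributes $-4$ and the change of corners contributes $+4$. So we obtain a representation of $G$ with no additional bends. We keep the best one over all roots.

Let $H^*$ be an optimal representation of $G$, and take as the root a block with an edge on its external face. For every other nontrivial block $B$, the parent block lies in the external face of $B$, so the external angle of $B$ at its parent cut-vertex is at least $j+1$. At a marked vertex the two edges of each block are consecutive, so each block has angles $1$ and $3$ there. Thus the restrictions of $H^*$ to the blocks satisfy our constraints. With probability at least $1-nM^{-2}\ge 1-1/n$, the output has at most
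\[
(1+\eps)\opt(G)+\eps\sum_B k(B)
\]
bends, where the sum is over the nontrivial blocks. A vertex counted in this sum has degree less than four in $G$ or is a cut-vertex, and it is counted at most twice. By Lemma~\ref{le:regular}, the sum is $O(\opt(G)+k)$. Dividing $\eps$ by a constant completes the proof. \qed

\section{Graded Cuts: Proof of Theorem~\ref{th:cuts}}\label{se:cuts}

Put $N=P^2$. In this section, \emph{near} means $K$-near for some absolute constant $K$. The two ends of a chain of $O(1)$ near pairs are again near. Most of the work concerns a single cut for known edge weights.

\begin{lemma}\label{le:one-cut}
Let $w$ be nonnegative edge weights with $w(E)=N$, and let $\nu$ be a probability measure on $V$. In polynomial time one can find a tree of $O(P)$ portals, with scales in $[1/(8N),n]$ and with adjacent portals near, sets $S_V\subseteq V$ and $S_E\subseteq E$, and a portal $q(\cdot)$ of the tree for each element of $S_V\cup S_E$, such that:
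\begin{itemize}
\item[(a)] every component of $D-S_V-S_E$ has measure at most $1/2$;
\item[(b)] for $z\in S_V$ the position of $q(z)$ is $z$, and for $e\in S_E$ both ends of $e$ are within distance $O(s_{q(e)})$ of $p_{q(e)}$;
\item[(c)] $\sum_{e\in S_E}w(e)\,s_{q(e)}+\sum_{z\in S_V}w(\delta(z))\,s_{q(z)}=O(P)$.
\end{itemize}
\end{lemma}

The plan is as follows. The scale at a vertex will be roughly a radius within which it sees at most unit weight. We divide $D$ into clusters whose diameters match these scales. There may be far more than $N$ clusters. We show that, if one may also move along the boundaries between scales, then every cluster is a bounded number of cheap moves away from one of $O(N)$ landmarks. A layering argument then gives a connected separator of cost $O(\sqrt N)$.

\subsection{Bands, Shores, and Holes.}

Give each vertex the \emph{mass} $m(v)=N\nu(v)+w(\delta(v))$. The total mass is $3N$. By Theorem~\ref{th:balls} we find a set $Z$ of $O(N)$ vertices, called \emph{centers}, that meets every ball of mass at least $1$. Let $R(v)=d(v,Z)$. Then
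\begin{equation}\label{eq:light}
m\bigl(\Ball(v,R(v)-1)\bigr)<1\qquad\text{for all }v\notin Z.
\end{equation}

For each $j\ge0$ let $U_j=\{v:R(v)\le t_j\}$, where the integer $t_j\in[2^j-1,\,2^{j+1}-2]$ is chosen to minimize $w(\delta(U_j))$. There are $2^j$ candidates for $t_j$, and each edge crosses at most one threshold among all candidates for all $j$. Hence
\begin{equation}\label{eq:coarea}
\sum_{j\ge0}2^j\,w(\delta(U_j))\le N.
\end{equation}
Note that $U_0=Z$. \emph{Band $j$} is the set $U_{j+1}\setminus U_j$. Its vertices satisfy $2^j\le R(v)<2^{j+2}$. Every component of $D[U_j]$ contains a center.

\begin{lemma}\label{le:cells}
For every $j$, each component of $D[U_j]$ can be partitioned into connected \emph{cells} of diameter $O(2^j)$, so that the components with at least two cells contain $O(N)$ cells in total over all $j$.
\end{lemma}
\begin{proof}
Let $T$ be a minimum spanning tree of the metric $(Z,d)$, and let $W$ be a component of $D[U_j]$. Adjacent vertices of $W$ have nearest centers at distance at most $2t_j+1$. So the path of $T$ between any two centers of $W$ uses only edges of length at most $2t_j+1$. Each such edge corresponds to a shortest path of $D$ inside $W$. Let $\ell(W)$ be the total length of the subtree of $T$ that spans the centers of $W$.

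There is a closed walk of length $2\ell(W)$ in $W$ through all its centers. Select a vertex every $2^j$ edges along this walk, and form the cells by a breadth-first search in $W$ from the selected vertices. The cells are connected and have radius at most $2^j+t_j$. There are at most $1+2\ell(W)/2^j$ of them, and hence at most $4\ell(W)/2^j$ if there are at least two. An edge of $T$ of length $\ell$ contributes only when $2^{j+2}>\ell$, and the sum of $4\ell/2^j$ over these $j$ is at most $32$. So the total is at most $32|Z|$.
\end{proof}

Let $W$ be a component of $D[U_j]$ and let $X$ be a component of $D-W$. We call $\delta(X)$ a \emph{$j$-shore}. Its \emph{sides} $X$ and $V\setminus X$ are both connected, so Property~\ref{pr:bond} applies. Each of its edges has a \emph{lower end} in $W$, with $R=t_j$, and an \emph{upper end} in band $j$, with $R=t_j+1$. The $j$-shores partition $\delta(U_j)$, and distinct shores have no common edge.

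For a $j$-shore $\sigma$, let $\kappa(\sigma)$ be the number of cells of $W$ that contain a lower end of $\sigma$. The shore is \emph{small} if $\kappa(\sigma)\le2$ and $2^jw(\sigma)\le1$, and \emph{large} otherwise. The lower ends of a shore form a connected set, so all ends of a small $j$-shore are within distance $O(2^j)$ of each other.

\begin{lemma}\label{le:shores}
The sum of $\kappa(\sigma)$ over all large shores is $O(N)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:coarea}, at most $N$ large shores have $\kappa(\sigma)\le2$. For the others, fix $j$ and a component $W$ with $a$ cells. Contract each cell and each component of $D-W$. The cells and the components adjacent to at least three cells form a simple bipartite planar graph. If it has $h$ edges, then $h\le2(a+h/3)$, so $h\le6a$. Also $h=0$ if $a=1$. Now apply Lemma~\ref{le:cells}.
\end{proof}

Small shores can be numerous, so we contract one side of each. Fix a vertex $v_0$. The \emph{light side} of a small shore is its side of measure less than $1/2$; in case of a tie, it is the side that avoids $v_0$. A \emph{hole} is an inclusion-maximal light side of a small shore. The \emph{core} consists of the vertices in no hole.

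\begin{lemma}\label{le:holes}
The holes are pairwise disjoint and nonadjacent. Each component of a band lies in the core or in one hole. A shore with an end in the core is large or equals $\delta(X)$ for a hole $X$.
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'$ be distinct shores. Since $\sigma'$ is a connected subgraph with no edge in $\sigma$, it lies in one side of $\sigma$. The other side of $\sigma$ is connected, so it lies in one side of $\sigma'$. Hence two light sides are nested, are disjoint, or cover $V$. If they covered $V$, both would have measure $1/2$ and both would avoid $v_0$, which is impossible. So the holes are disjoint. They are nonadjacent because an edge belongs to at most one shore.

The second claim holds because no edge inside a band belongs to a shore. For the third, let $\sigma$ be a small shore whose light side lies in a hole $X$. If an edge of $\sigma$ has an end in the core, then this edge belongs to $\delta(X)$, and so $\sigma=\delta(X)$.
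\end{proof}

\subsection{Clusters and Steps.}

We partition $V$ into connected \emph{clusters} of three kinds, and give each cluster $C$ a portal $(p_C,s_C)$.
\begin{itemize}
\item Each center $z$ in the core is a \emph{center cluster}, with portal $(z,1)$.
\item Each hole is a cluster. If it is bounded by a $j$-shore, then $p_C$ is any end of that shore and $s_C=2^j$.
\item For each $j$, apply Theorem~\ref{th:kpr} with $r=2^{j-1}$ to the subgraph induced by the core vertices of band $j$. Each resulting set $C$ is a \emph{band cluster}, with any $p_C\in C$ and $s_C=2^j$.
\end{itemize}
Let $\Gamma$ be the graph obtained by contracting the clusters. An edge of $D$ lies inside $Z$, lies inside a band, or belongs to a shore. It follows that adjacent clusters have near portals.

To remove a hole or a band cluster $C$, we will cut the edges leaving a set $\widehat C\supseteq C$. The \emph{price} of $C$ is $\pi(C)=s_C\,w(\delta(\widehat C))$. Center clusters have price $0$.

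\begin{lemma}\label{le:price}
The sets $\widehat C$ can be chosen so that $\nu(\widehat C)\le1/2$, all ends of $\delta(\widehat C)$ are within distance $O(s_C)$ of $p_C$, every price is at most $2$, and the total price is $O(N)$.
\end{lemma}
\begin{proof}
For a hole, and for a cluster of band $0$, take $\widehat C=C$. The latter is a single vertex, of mass less than $1$ by~\eqref{eq:light}. For a cluster of band $j\ge1$, take the set of least boundary weight among $C$ and the balls $\Ball(p_C,r)$ with $2^{j-1}\le r<2^j$. These $2^{j-1}$ balls contain $C$ and have disjoint boundaries, and the largest has mass less than $1$ by~\eqref{eq:light}. Hence $\pi(C)\le2$. A set of mass less than $1$ has measure less than $1/N$.

In all cases $\pi(C)\le s_C\,w(\delta(C))$. In the sum of these bounds, the edges inside bands contribute $O(N)$ by Theorem~\ref{th:kpr}, and the shore edges contribute $O(N)$ by~\eqref{eq:coarea}.
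\end{proof}

\begin{lemma}\label{le:strips}
The band clusters can be covered by $O(N)$ sets of band clusters, called \emph{strips}, such that each strip is connected in $\Gamma$ and its portals are pairwise near.
\end{lemma}
\begin{proof}
Consider the shores whose upper ends lie in the core. By Lemma~\ref{le:holes}, such a shore is large, or it bounds a hole that contains its lower ends. In the second case the hole contains a center, so this happens at most $|Z|$ times. By Lemma~\ref{le:shores}, the sum of $\kappa(\sigma)$ over these shores is $O(N)$.

Let $\sigma$ be one of them, say a $j$-shore. Label each of its edges by the cell of its lower end, and split its cyclic order into maximal intervals with the same label. The cells are disjoint connected sets on one side of the closed curve dual to $\sigma$. So two labels $a,b$ never occur in the order $a,b,a,b$. By the standard bound for Davenport--Schinzel sequences of order two, there are at most $2\kappa(\sigma)-1$ intervals.

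For each interval, take all vertices that can be reached from its upper ends by a path of length at most $2^{j+2}$ inside band $j$. This set is connected by Property~\ref{pr:bond}, and it lies in the core. Its vertices are within distance $O(2^j)$ of one cell, and hence of each other. The clusters that meet it form a strip.

Finally, let $v$ be a core vertex of band $j$. A shortest path from $v$ to $Z$ stays in band $j$, and hence in the core, until it crosses a $j$-shore. All upper ends of that shore lie in the same component of the band as $v$. So the cluster of $v$ belongs to a strip.
\end{proof}

Strips may overlap. A \emph{step} is a path of $\Gamma$ that is a single edge, or that lies in one strip and has total price at most $3$. A subpath of a step is a step. The clusters of a step have total price at most $4$ and pairwise near portals. A center cluster can only be an endpoint of a step. Whether two clusters are joined by a step can be decided by shortest-path computations in the strips.

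\begin{lemma}\label{le:landmarks}
One can choose $O(N)$ clusters as \emph{landmarks} and assign a landmark to every cluster so that the following holds. A center cluster is its own landmark. A band cluster reaches its landmark by at most two steps that use only band clusters. A hole has the same landmark as one of its neighbors.
\end{lemma}
\begin{proof}
Choose all center clusters and one cluster from each strip. For each band cluster $C$, fix a path inside a strip from $C$ to the chosen cluster of that strip. If its price is at most $3$, it is a step, and we assign its endpoint to $C$. Otherwise it has a prefix of price between $1$ and $3$, because every price is at most $2$.

Take a maximal family of pairwise disjoint prefixes among these. It has $O(N)$ members by Lemma~\ref{le:price}. Make the first cluster of each member a landmark. Every prefix meets a member of the family, so its first cluster reaches a landmark in two steps. The neighbors of a hole lie in the core, so they already have landmarks.
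\end{proof}

\subsection{A Connected Separator.}

Because strips overlap, optimal sequences of steps need not form a tree in $\Gamma$. We therefore use a form of the fundamental-cycle separator~\cite{LT} that needs no spanning tree.

\begin{lemma}\label{le:three}
Fix $r\in V$, and for each $v\in V$ let $X_v$ be a connected set containing $r$ and $v$. There is a face $uvz$ of $D$ such that every component of $D-(X_u\cup X_v\cup X_z)$ has measure at most $1/2$.
\end{lemma}
\begin{proof}
We may assume that each $X_v$ is a path from $r$ to $v$. Suppose that for every face a component of measure above $1/2$ remains. Then for each edge $uv$, the graph $D-(X_u\cup X_v)$ has a unique such component $Y_{uv}$, and $Y_{uv}$ contains the corresponding components for both faces at $uv$.

We compute modulo $2$. The cycle $X_u+uv+X_v$ is the boundary of two complementary sets of faces. None of its edges has an end in $Y_{uv}$, so all faces incident to $Y_{uv}$ lie in one of the two sets. Let $F_{uv}$ be the other one.

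For a face $\phi=uvz$, the sum $F_{uv}+F_{vz}+F_{zu}$ has the same boundary as $\phi$. So it equals $\{\phi\}$ or the complement of $\{\phi\}$. A face incident to the large component for $\phi$ differs from $\phi$ and lies in none of the three sets. Hence the sum is $\{\phi\}$. Now add these identities over all faces. Each $F_{uv}$ occurs twice, so the left side is empty, while the right side is the set of all faces. This is a contradiction.
\end{proof}

The \emph{toll} of a center cluster $z$ is $\tau(z)=\lceil\sqrt{1+m(z)}\,\rceil$. Every other cluster has toll $1$. Each toll is $O(P)$, and the sum of $\tau(z)^2$ over the center clusters is $O(N)$. A set of clusters is \emph{cheap} if its total price is $O(P)$, its center clusters have total toll $O(P)$, and it can be divided into $O(P)$ groups, each with pairwise near portals. A union of $O(1)$ cheap sets is cheap.

The next proof adapts the layering arguments of Lipton and Tarjan~\cite{LT} and Miller~\cite{Miller}.

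\begin{lemma}\label{le:connected}
One can find a cheap set $S$ of clusters that is connected in $\Gamma$ and such that every component of $\Gamma-S$ has measure at most $1/2$.
\end{lemma}
\begin{proof}
Fix a root cluster $C_0$. Let $\Psi(C)$ be the minimum of $\sum_{i<h}\tau(C_i)$ over all sequences $C_0,C_1,\dots,C_h=C$ whose consecutive members are joined by steps. For an integer $t\ge0$, define the layer
\[
L_t=\{C:\Psi(C)\le t<\Psi(C)+\tau(C)\}.
\]
A center cluster $z$ lies in $\tau(z)$ layers, and any other cluster lies in one. By Lemma~\ref{le:landmarks}, the clusters assigned to a landmark $C$ have pairwise near portals and lie in $O(\tau(C))$ layers. Group each layer by landmarks. Summed over all layers, the prices, the tolls of the center clusters, and the numbers of groups are then $O(N)$. So among any $P$ consecutive layers one is cheap.

The set $\{\Psi\le t\}$ is connected in $\Gamma$, because subpaths of steps are steps. Let $Y$ be a component of $\{\Psi>t\}$, and let $\Gamma(Y)$ be the set of its neighbors outside $Y$. Then $\Gamma(Y)\subseteq L_t$. The complement of $Y$ is connected, so $\Gamma(Y)$ is connected by Property~\ref{pr:bond}.

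Let $t^*\ge0$ be least such that all components of $\{\Psi>t^*\}$ have measure at most $1/2$. Choose a cheap layer $L_{t^+}$ with $t^*\le t^+<t^*+P$. If $t^*<P$, put $t^-=0$ and $A=S_0=\{C_0\}$. Otherwise choose a cheap layer $L_{t^-}$ with $t^*-P\le t^-<t^*$. In that case let $Y_0$ be the component of $\{\Psi>t^-\}$ of measure above $1/2$, let $A$ be its complement, and let $S_0=\Gamma(Y_0)$.

In both cases $A$ is connected and contains $C_0$. The set $S_0\subseteq A$ is connected and cheap, and it contains every cluster of $A$ with a neighbor outside $A$. Moreover $\nu(A\setminus S_0)\le1/2$, we have $\Psi>t^-$ outside $A$, and $t^+-t^-<2P$.

For each cluster $C$ we define a set $Y(C)$ and a connected cheap set $S(C)\supseteq S_0$. If $C\in A$, put $Y(C)=\emptyset$ and $S(C)=S_0$. Suppose $C\notin A$. If $\Psi(C)\le t^+$, put $Y(C)=\emptyset$ and $C'=C$. Otherwise let $Y(C)$ be the component of $\{\Psi>t^+\}$ containing $C$, and pick $C'\in\Gamma(Y(C))$. Follow the steps of an optimal sequence for $C'$ backwards until they first meet $A$, which happens in $S_0$. Call this walk $T$. Since $\Psi(C')\le t^+$, the members of the sequence on $T$ have total toll $O(P)$. So $T$ consists of $O(P)$ steps, and it is cheap. Put
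\[
S(C)=S_0\cup T\cup\Gamma(Y(C)).
\]

The set $A\cup S(C)\cup Y(C)$ is connected and contains $C_0$ and $C$. Use it as $X_v$ for all $v\in C$ in Lemma~\ref{le:three}. We obtain three clusters; let $S$ be the union of their sets $S(C)$. It is connected and cheap. A component of $\Gamma-S$ lies in $A\setminus S_0$, or lies in one of the three sets $Y(C)$, or avoids all three sets $X_v$. In each case its measure is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:one-cut}]
Take $S$ from Lemma~\ref{le:connected}, and represent each of its $O(P)$ groups by the portal of one member. Join two groups if they contain adjacent clusters. The resulting graph is connected, and joined groups have near representatives. Take a spanning tree.

Let $S_V$ be the set of center clusters in $S$. For each $z\in S_V$, attach to the representative of its group the path of portals
\[
(z,1),\ (z,1/2),\ \dots,\ (z,2^{-i}),\qquad i=\lceil\log_2(1+m(z))\rceil,
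\]
and let $q(z)$ be the last one. Since $i=O(\tau(z))$, the tree has $O(P)$ portals. Also $w(\delta(z))\,s_{q(z)}\le1$, and all scales lie in $[1/(8N),n]$.

Let $S_E$ be the union of $\delta(\widehat C)$ over the other clusters $C\in S$. For $e\in S_E$, choose such a cluster with $e\in\delta(\widehat C)$, and let $q(e)$ be the representative of its group. Then (b) follows from Lemma~\ref{le:price}, and the sum in (c) is $O(\pi(S)+|S_V|)=O(P)$. A component of $D-S_V-S_E$ lies inside one of the sets $\widehat C$ or avoids every cluster of $S$. This gives (a).
\end{proof}

\subsection{From One Cut to a List of Cuts.}

\begin{proof}[Proof of Theorem~\ref{th:cuts}]
First fix weights $w$ with $w(E)=N$. Define a probability measure on $V$ by $\bar\nu(v)=\nu(v)+\nu(\delta(v))/2$, and apply Lemma~\ref{le:one-cut} to it. At most two components have $\bar\nu$-measure above $1/3$. For each of them, apply the lemma again to $D$, with $\bar\nu$ restricted to that component and normalized. Let $S_V$ and $S_E$ now denote the unions over these at most three applications. Every component of $D-S_V-S_E$ has $\bar\nu$-measure at most $1/3$.

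Divide $V\cup E$ into parts as follows. The vertices of each component form a part, and so does each vertex of $S_V$. An edge joins the part of one of its ends outside $S_V$, or forms its own part if it has no such end. Each part has $\nu$-measure at most $2/3$. So the parts can be grouped into two color classes of measure at most $2/3$.

If $(v,e)$ is broken, then $v\in S_V$ or $e\in S_E$, and we assign to it $q(v)$ or $q(e)$ accordingly. This is a graded cut with properties (a) and (b), and $\sum_ew(e)\load(e)\le cP$ for an absolute constant $c$.

We obtain (c) by multiplicative weights~\cite{AHK}. Start with weight $1$ on every edge. In each round, let $p$ be the current weights normalized to sum $1$, and compute a cut for $w(e)=\frac N2(p_e+1/|E|)$. The numbers $\lambda_e=P\load(e)/(2c|E|)$ then satisfy $0\le\lambda_e\le1$ and $\sum_ep_e\lambda_e\le1/|E|$. Multiply the weight of $e$ by $1+\lambda_e$, which is at least $2^{\lambda_e}$. After $T=\lceil|E|\log_2|E|\rceil$ rounds the total weight is at most $|E|\exp(T/|E|)$. So the values $\lambda_e$ of any one edge sum to at most $3T/|E|$, and its average load is at most $6c/P$.
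\end{proof}

\section{Flows with Nonconvex Costs: Proof of Theorem~\ref{th:flow}}\label{se:flows}

We start with two reductions. First, let $x^0$ be a flow of minimum norm with $\partial x^0=\beta$. Replace $f_e(i)$ by $f_e(x^0_e+i)$ and $x^*$ by $x^*-x^0$. This at most doubles $\|x^*\|$. After doubling $M$ and halving $\eps$, we may assume that $\beta=0$.

Second, we may assume that the graph is a triangulation $D$. Inside each face, with boundary walk $v_1,\dots,v_r$, draw $r$ nested cycles of length $r$. Join the $i$th vertex of each cycle to the $i$th and $(i+1)$st vertices of the preceding cycle, where the boundary walk precedes the first cycle. Join the last cycle to a new apex. A path through this patch between two old vertices is no shorter than their distance along the boundary. Give each new edge the cost $L|x_e|$. The flow on the new edges decomposes into cycles and paths between old vertices. We can delete the cycles and replace the paths by shortest paths of the old graph. By the Lipschitz property, this does not increase the cost. From now on $n$ is the number of vertices of $D$.

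Put $\ell=\lceil\log_2(nM)\rceil$ and $P=\lceil c_0\ell/\eps\rceil$, where $c_0\ge1$ is a sufficiently large constant.

\subsection{The Decomposition Tree.}

We build a random binary tree. Each node $t$ has a set $E_t$ of edges and a set $Q_t$ of portals created at its proper ancestors. The root has $E_t=E$ and $Q_t=\emptyset$. A node with $|E_t|\le1$ is a leaf. The \emph{age} of a portal in $Q_t$ is $0$ if it was created at the parent of $t$, is $1$ if it was created at the grandparent, and so on.

The portals of one cut will need $O(1)$ bits each on average, but the few that survive for many levels may need more. We therefore let the weight of a portal grow with its age. A portal that is the root of one of the trees of its cut has weight $\ell$. Any other portal of age $a$ has weight $1.1^a$. Let $\omega_t(v)$ be the minimum of $\ell$ and the total weight of the portals of $Q_t$ at $v$, and let $\Omega_t=\omega_t(V)$.

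Let $t$ be a node that is not a leaf. If $t$ has odd depth and $\Omega_t\ge2\ell$, let $\nu=\omega_t/\Omega_t$. Otherwise let $\nu$ be uniform on $E_t$. Apply Theorem~\ref{th:cuts} to the whole graph $D$ and this measure, and choose a cut from the list uniformly at random. Child $t_i$, for $i\in\{0,1\}$, receives the edges of $E_t$ of color $i$, the portals of $Q_t$ at vertices of color $i$, and all portals of the new cut.

\begin{lemma}\label{le:tree}
The tree has depth $O(\log n)$, and $\Omega_t=O(P)$ for every node $t$.
\end{lemma}
\begin{proof}
The size of $E_t$ shrinks by a factor of $2/3$ at every even depth. From a node to its child, old weights grow by a factor of at most $1.1$, and the new portals add $O(P)+3\ell=O(P)$. At odd depth, either $\Omega_t<2\ell$ or each child inherits at most $2/3$ of $\Omega_t$. So if $t$ has even depth and $t'$ is a grandchild of $t$, then $\Omega_{t'}\le\frac23\cdot1.21\,\Omega_t+O(P)$. The coefficient is less than $1$.
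\end{proof}

\subsection{The Dynamic Program.}

For a portal $q$ and an integer $i$, let $u_q(i)=\max\{1,2^i/s_q\}$, which is a positive integer. A vertex $v$ is \emph{saturated} at $t$ if $\omega_t(v)=\ell$. Let $c_1$ be a sufficiently large constant. A \emph{state} of $t$ is a vector $y\in\mathbb Z^V$ with sum zero that can be obtained as follows.
\begin{itemize}
\item At each saturated vertex, choose any value with $|y(v)|\le2M$.
\item For each age $a$, choose an integer $i_a$ with $|i_a|\le c_1P$. For the portals $q\in Q_t$ of age $a$ at unsaturated vertices, choose integers $n_q$ with $\sum|n_q|\le c_1P$. At an unsaturated vertex $v$, let $y(v)$ be the sum of $n_qu_q(i_a)$ over the portals $q\in Q_t$ at $v$, each with its own age $a$.
\end{itemize}

\begin{lemma}\label{le:states}
Each node has $2^{O(P)}$ states, and they can be listed in $2^{O(P)}$ time.
\end{lemma}
\begin{proof}
There are at most $\Omega_t/\ell$ saturated vertices, which gives $(4M+1)^{\Omega_t/\ell}=2^{O(P)}$ choices.

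At unsaturated vertices only the $O(\log\ell)$ ages with $1.1^a<\ell$ occur. Their exponents $i_a$ give $P^{O(\log P)}$ choices. Let $m_a$ be the number of portals of age $a$ at unsaturated vertices, and put $\theta=1.1^{-a}$. Then $m_a\le\theta\,\Omega_t$. The number of choices of the integers $n_q$ of age $a$ is at most
\[
e^{\theta c_1P}\Bigl(\sum_{j\in\mathbb Z}e^{-\theta|j|}\Bigr)^{m_a}
\le e^{\theta c_1P}(3/\theta)^{m_a}=2^{O(P(a+1)/1.1^a)}.
\]
The product over all ages is $2^{O(P)}$.
\end{proof}

For a leaf $t$ and a state $y$ of $t$, define
\[
\Phi_t(y)=\min\Bigl\{\sum_{e\in E_t}f_e(x_e)+L\|g\|\ :\ \partial(x+g)=y\Bigr\}.
\]
Here $x$ is a flow supported on $E_t$ with $\|x\|\le M$, and $g$ is any flow of $D$. We compute this by trying all $x$. For an internal node, $\Phi_t(y)$ is the minimum of $\Phi_{t_0}(y_0)+\Phi_{t_1}(y_1)$ over states $y_0,y_1$ of the children with $y_0+y_1=y$, and is infinite if there are none. The total time is $2^{O(P)}n^{O(1)}=(nM)^{O(1/\eps)}$.

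The zero vector is a state of every node, so $\Phi_{\rm root}(0)$ is finite. Trace it back to flows $x_t$ and $g_t$ at the leaves, and output $x=\sum_t(x_t+g_t)$. Then $\partial x=0$. The sets $E_t$ of the leaves partition $E$, so the Lipschitz property gives
\begin{equation}\label{eq:output}
f(x)\le f\Bigl(\sum_tx_t\Bigr)+L\sum_t\|g_t\|=\Phi_{\rm root}(0).
\end{equation}

\subsection{Rounding a Flow at the Portals.}

It remains to bound $\Phi_{\rm root}(0)$. Let $x^*_t$ be the restriction of $x^*$ to $E_t$. Working from the root downwards, we define a flow $g^*_t$ and an integer \emph{amount} for each portal of $Q_t$. We maintain the invariant that $y_t=\partial(x^*_t+g^*_t)$ equals, at every vertex, the sum of the amounts of the portals there. At the root $g^*_t=0$.

Consider an internal node $t$ and its cut. Put
\[
A_t=\|x^*_t\|+\|g^*_t\|,\qquad
\Delta_t=\sum_e\bigl(|x^*_t(e)|+|g^*_t(e)|\bigr)\load(e).
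\]
The flows $x^*_t$ and $g^*_t$ depend only on the cuts at the proper ancestors of $t$. Given those cuts, Theorem~\ref{th:cuts}(c) shows that the expectation of $\Delta_t$ is $O(A_t/P)$.

\myparagraph{Moving to the portals.}
Split $x^*_t+g^*_t$ by the colors of the edges. The net outflow of the part of color $0$ is the restriction of $y_t$ to the vertices of color $0$, plus one term at $v$ for each broken incidence $(v,e)$. Up to sign, that term is the flow on $e$. The part of color $1$ has the rest of $y_t$ and the opposite terms.

We move each term from $v$ to the portal $q$ of its incidence. To do so, we add a flow along a shortest path to the part of color $0$ and subtract the same flow from the part of color $1$. The path has length at most $Ks_q$, so these flows have total norm at most $K\Delta_t$. If $\eta_q$ is the sum of the terms moved to $q$, then $\sum_q|\eta_q|s_q\le\Delta_t$.

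\myparagraph{Rounding.}
If $\Delta_t=0$, all new amounts are zero. Otherwise let $i$ be the least integer with $2^i\ge\Delta_t/P$. Process each portal tree from its leaves to its root. A non-root portal $q$ adds to $\eta_q$ the remainders it receives from its children. It rounds the sum towards zero to a multiple $n_qu_q(i)$, keeps this multiple as its amount, and passes the remainder to its parent. Passing a remainder again means adding a flow along a shortest path to one part and subtracting it from the other. A root keeps all that it holds.

The remainder of $q$ has absolute value at most $2^i/s_q$, and it travels a distance of at most $Ks_q$. So the $O(P)$ remainders need flows of total norm $O(P2^i)=O(\Delta_t)$. The scale of the parent of $q$ is at most $Ks_q$, so the remainder adds at most $K$ to the absolute value of the parent's multiplier. Hence
\begin{equation}\label{eq:multipliers}
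\sum_q|n_q|\le2^{-i}\sum_q|\eta_q|s_q+O(P)=O(P).
\end{equation}

Let $h_t$ be the sum of all flows added to the part of color $0$. Then $\|h_t\|=O(\Delta_t)$. Let $g^*_{t_0}$ be the part of $g^*_t$ of color $0$ plus $h_t$, and let $g^*_{t_1}$ be the part of color $1$ minus $h_t$. The new portals have the amounts just computed in $t_0$, and the opposite amounts in $t_1$. Old portals keep their amounts. The invariant holds, and $y_{t_0}+y_{t_1}=y_t$.

\myparagraph{The total error.}
Let $X_j$ be the sum of $2\|h_t\|$ over the internal nodes of depth less than $j$, and let $X$ be the same sum over all internal nodes. We have $\|g^*_{t_0}\|+\|g^*_{t_1}\|\le\|g^*_t\|+2\|h_t\|$. So the values $A_t$ at depth $j$ sum to at most $\|x^*\|+X_j$, and
\[
\|x^*\|+\mathbb E X_{j+1}\le\bigl(1+O(1/P)\bigr)\bigl(\|x^*\|+\mathbb E X_j\bigr).
\]
The depth is $O(\log n)$, so $\mathbb EX\le\eps\|x^*\|/2$ when $c_0$ is large enough. With probability at least $1/2$ we therefore have $X\le\eps\|x^*\|$.

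In that event every $y_t$ is a state. Indeed, $|y_t(v)|\le A_t\le2M$ for all $v$. The roots of portal trees lie at saturated vertices, and the other amounts have the required form by~\eqref{eq:multipliers}. A nonzero $\Delta_t$ lies between $1/(8P^2)$ and $4nM$, so the exponents satisfy $|i|\le c_1P$. Hence
\[
\Phi_{\rm root}(0)\le\sum_{t\text{ leaf}}\Phi_t(y_t)\le f(x^*)+L\sum_{t\text{ leaf}}\|g^*_t\|\le f(x^*)+\eps L\|x^*\|.
\]
Together with~\eqref{eq:output}, this proves Theorem~\ref{th:flow}. \qed

\section{Drawing a Block: Proofs of Lemma~\ref{le:regular} and Theorem~\ref{th:block}}\label{se:blocks}

\begin{proof}[Proof of Lemma~\ref{le:regular}]
Write $b=b(H)$ and $k=k(G)$. Equation~\eqref{eq:face} for the external face shows that $b+k\ge1$. At most $1+2b+3k$ faces are not plain, and at most $3k$ corners have an angle other than $1$. By~\eqref{eq:face}, the number of corners of angle $1$ in a face is at most $4$, plus the number of bends along its boundary walk, plus twice the number of its other corners. So the faces that are not plain have $O(b+k)$ corners in total. Every irregular vertex has one of these corners.

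A plain face is drawn as a rectangle with exactly four vertices. The four faces around a regular vertex $v$ form a larger rectangle, whose boundary is an 8-cycle through all neighbors of $v$. So the remaining neighbors of $v$ stay connected when we remove $v$ and at most one more vertex. This gives the other two claims.
\end{proof}

\subsection{Pieces and Shapes.}

We turn to Theorem~\ref{th:block}. The algorithm tries each edge $e_0$ at $v$ as the root of the SPQR-tree. Let $\mu$ be a node with ordered poles $s,t$. A \emph{piece} for $\mu$ is an orthogonal representation of $B_\mu$ with both poles on the external face, in which every marked vertex other than a pole has angles $1$ and $3$.

The external boundary of a piece consists of a path from $s$ to $t$ and a path from $t$ to $s$. The \emph{turn} of such a path is the part of the left side of~\eqref{eq:face} contributed by its edges and its intermediate corners. The \emph{shape} of the piece is $(\alpha_s,\alpha_t,\rho)$, where $4-\alpha_s$ and $4-\alpha_t$ are the external angles at the poles, and $\rho$ is the turn of the path from $s$ to $t$. By~\eqref{eq:face}, the other path has turn
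\begin{equation}\label{eq:other}
-\rho-\alpha_s-\alpha_t.
\end{equation}
Shapes play the role of spirality in~\cite{DLV}. Suppose that we choose an embedding of $\skel(\mu)$, a piece for each child, and angles for the new corners. The equations at the vertices and faces of the skeleton involve only these angles and the shapes of the children. The same holds for the shape of the result. So pieces of the same shape are interchangeable.

\begin{property}\label{pr:lipschitz}
A piece of shape $(\alpha_s,\alpha_t,\rho)$ can be changed into a piece of shape $(\alpha_s,\alpha_t,\rho\pm1)$ with at most three more bends.
\end{property}

To see this, add $\pm1$ to the rotation of each of the at most three edges leaving $s$. Every face enters $s$ as often as it leaves $s$, so~\eqref{eq:face} is preserved.

We compute a table for each node, from the leaves upwards. For each shape with $|\rho|\le2M$, it stores the piece with the fewest bends that we have found, if any. The table of a Q-node is immediate. At a P-node we try all orders of the at most three children, all their stored pieces, and all new angles. At an S-node we join the children one at a time, and keep a table for each initial part of the chain. At each join we try all pairs of stored pieces and all angles at the common vertex, respecting its mark.

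At the root we combine the table of its child with the edge $e_0$ in all possible ways, and return the best $(v,a)$-representation obtained. All these operations take polynomial time and introduce no error.

\subsection{The R-Nodes.}

Let $\mu$ be an R-node. Every vertex $z$ of $\skel(\mu)$ has degree at least three in the skeleton, so it is not marked. A child has at most two edges at $z$. If it has two, then $z$ has degree four in $B$, and all angles at $z$ equal $1$ in every representation of $B$. So we only need pieces of the children in which, at each pole, $\alpha$ is the degree of that pole in the piece minus one.

For a child $\mu'$, let $f_{\mu'}(\rho)$ be the minimum of $b(H)+3|\rho-\rho(H)|$ over all such pieces $H$ in its table, where $\rho(H)$ is the last entry of the shape of $H$. If some child has no such piece, we leave the table of $\mu$ empty. The function $f_{\mu'}$ is $3$-Lipschitz. By Property~\ref{pr:lipschitz}, for every $\rho$ we can build a piece with turn $\rho$ and at most $f_{\mu'}(\rho)$ bends.

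Fix one of the two embeddings of $\skel(\mu)$. Fix also a target shape $(\alpha_s,\alpha_t,\rho)$ with $\deg_{B_\mu}(z)-1\le\alpha_z\le3$ at both poles $z$. We use a variable $x_{\mu'}$ for the turn of each child. For each corner $c$ of the skeleton that is not next to the reference edge, we use a variable $x_c$ and give $c$ the angle $1+x_c$. There is one equation for each vertex and each face of the skeleton.
\begin{itemize}
\item At a vertex $z$, the variables $x_c$ sum to $\alpha_z+1-\deg_{B_\mu}(z)$ if $z$ is a pole, and to $4-\deg_B(z)$ otherwise. Both numbers are nonnegative.
\item In a face, add the turns of the children's paths and the values $1-x_c$ of the corners. The sum must be $\rho$ and $-\rho-\alpha_s-\alpha_t$, respectively, for the two faces at the reference edge. It must be $4$ for every other face.
\end{itemize}

Each $x_c$ has coefficient $+1$ at its vertex and $-1$ in its face. By~\eqref{eq:other}, each $x_{\mu'}$ has coefficient $+1$ in one face and $-1$ in another. So the equations have the form $\partial x=\beta$ in a network whose nodes are the vertices and faces of the skeleton. Its edges are the duals of the non-reference edges and one edge for each corner with a variable. This network is planar and connected, and it is simple because the skeleton is triconnected.

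Give $x_{\mu'}$ the cost $f_{\mu'}$, and give $x_c$ the cost $9\max\{0,-x_c\}$. All costs are $9$-Lipschitz.

\begin{lemma}\label{le:repair}
A flow $x$ with $\partial x=\beta$ yields a piece of the target shape with at most $f(x)$ bends.
\end{lemma}
\begin{proof}
Suppose that $x_c<0$ for a corner at $z$. The variables at $z$ have a nonnegative sum, so $x_{c'}>0$ for another corner $c'$ at $z$. The network has a cycle formed by the edges of $c$ and $c'$ and at most three dual edges around $z$. Push one unit along it, increasing $x_c$ and decreasing $x_{c'}$. The corner costs fall by $9$, and the other costs rise by at most $9$. By repeating this we make all angles positive. Then we substitute pieces with the required turns for the children.
\end{proof}

For each embedding and each target shape for which $\beta$ has sum zero, we run the algorithm of Theorem~\ref{th:flow} independently $\lceil c_2\log M\rceil$ times. We use norm bound $c_2M$ and accuracy $\eps'=\eps/c_2$, where $c_2$ is a sufficiently large constant. We store the best piece obtained from Lemma~\ref{le:repair}. The total time is $M^{O(1/\eps)}$.

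\subsection{Bounding the Error.}

Let $H^*$ be a $(v,a)$-representation with $b\le M$ bends, and let $e_0$ be an edge at $v$ on its external face. The restriction $H^*_\mu$ of $H^*$ to $B_\mu$ is a piece. The turn of a path is bounded in absolute value by its number of bends plus its number of intermediate vertices. So the shapes of all these pieces, and of the initial parts of S-node chains, are within the range of our tables. For an R-node $\mu$, the piece $H^*_\mu$ defines a flow $x^*_\mu$ in the network for its own embedding and shape.

\begin{lemma}\label{le:norms}
The sum of $\|x^*_\mu\|$ over all R-nodes is $O(b+k(B))$.
\end{lemma}
\begin{proof}
The corner variables at a vertex $z$ are nonnegative, and they sum to at most $4-\deg_B(z)$ in each of at most two skeletons. So they contribute $O(k(B))$. The variables of children that are Q-nodes contribute at most $b$.

Let $\mu'$ be a child of an R-node $\mu$, and suppose that it is not a Q-node. Removing its poles disconnects $B$, so they are irregular in $H^*$. By Lemma~\ref{le:regular} there are $O(b+k(B))$ such children in total.

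Two faces of a triconnected plane graph share at most one edge. So one of the two boundary paths of $H^*_{\mu'}$ lies on a face of $\skel(\mu)$ that does not contain the reference edge. Choose such a path. By~\eqref{eq:other}, the absolute value of the variable of $\mu'$ is at most $2$ plus the number of bends and intermediate vertices of this path.

The corresponding face of $H^*$ is an internal face of $H^*_\mu$, and it is not an internal face of the piece of any child. So it determines $\mu$. Hence each corner and each side of an edge of $H^*$ is used by at most one chosen path. Bends and irregular intermediate vertices therefore contribute $O(b+k(B))$. A chosen path with a regular intermediate vertex lies on a plain face, so it has at most two intermediate vertices.
\end{proof}

In particular, each $x^*_\mu$ is within the norm bound $c_2M$. These flows do not depend on the random choices of the algorithm. Whatever the tables of the children are, each run on the network of $x^*_\mu$ meets the guarantee of Theorem~\ref{th:flow} with probability at least $1/2$. There are $O(M)$ R-nodes, so with probability at least $1-M^{-2}$ some run succeeds at each of them.

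In that event, induction up the SPQR-tree shows that the table of every node $\mu$ contains a piece with the shape of $H^*_\mu$ and with at most
\[
b(H^*_\mu)+9\eps'\sum_{\mu'}\|x^*_{\mu'}\|
\]
bends, where $\mu'$ ranges over the R-nodes in the subtree of $\mu$. At S-nodes and P-nodes this follows by interchanging pieces of the same shape. At an R-node, $f(x^*_\mu)$ is at most the sum of the bounds for the children, and we apply Theorem~\ref{th:flow} and Lemma~\ref{le:repair}. By Lemma~\ref{le:norms}, the representation returned at the root has at most $b+\eps(b+k(B))$ bends. This proves Theorem~\ref{th:block}. \qed

\section{Conclusions and Open Problems}\label{se:conclusions}

For every graph that has a planar orthogonal drawing, the number of bends can be minimized over all embeddings up to an error of $\eps n$ in polynomial time. An error of $n^{1-\delta}$ is NP-hard to achieve. The flow algorithm is not specific to drawings. For example, it is a $(1+\eps)$-approximation scheme for planar flows with polynomially bounded demands whenever the costs are $O(1)$-Lipschitz and satisfy $f_e(0)=0$ and $f_e(i)\ge|i|$. We close with three questions.

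\begin{enumerate}
\item Our algorithm is randomized, and the exponent of its running time is large. Can the same guarantee be achieved deterministically, or in time $g(\eps)\,n^{O(1)}$?
\item Can $k$ in Theorem~\ref{th:main} be replaced by the number of vertices of degree at most two? This would give a multiplicative approximation scheme for all planar 4-graphs of minimum degree three.
\item For maximum degree three, and except for $K_4$, the minimum number of bends can be attained with at most one bend per edge~\cite{DLOP}. Our method needs Lipschitz costs, so it cannot enforce such a limit. Does Theorem~\ref{th:main} have an analogue for drawings with at most two bends per edge?
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.

\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing} 8, 2012.

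\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41, 1994.

\bibitem{BDD} P.~Bertolazzi, G.~Di Battista, and W.~Didimo. Computing orthogonal drawings with the minimum number of bends. \emph{IEEE Trans. Computers} 49, 2000.

\bibitem{BK} T.~Biedl and G.~Kant. A better heuristic for orthogonal graph drawings. \emph{Comput. Geom.} 9, 1998.

\bibitem{BRW} T.~Bl\"asius, I.~Rutter, and D.~Wagner. Optimal orthogonal graph drawing with convex bend costs. \emph{ACM Trans. Algorithms} 12, 2016. arXiv:1204.4997.

\bibitem{Balls} N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet, C.~Muller, and F.~Pirot. Packing and covering balls in graphs excluding a minor. \emph{Combinatorica} 41, 2021. arXiv:2001.04517.

\bibitem{CCCLPP} H.-C. Chang, V.~Cohen-Addad, J.~Conroy, H.~Le, M.~Pilipczuk, and M.~Pilipczuk. Embedding planar graphs into graphs of treewidth $O(\log^3 n)$. \emph{SODA}, 2025. arXiv:2411.00216.

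\bibitem{CY} Y.-J. Chang and H.-C. Yen. On bend-minimized orthogonal drawings of planar 3-graphs. \emph{SoCG}, 2017.

\bibitem{CLPP} V.~Cohen-Addad, H.~Le, M.~Pilipczuk, and M.~Pilipczuk. Planar and minor-free metrics embed into metrics of polylogarithmic treewidth with expected multiplicative distortion arbitrarily close to 1. \emph{FOCS}, 2023. arXiv:2304.07268.

\bibitem{DETT} G.~Di Battista, P.~Eades, R.~Tamassia, and I.~G. Tollis. \emph{Graph Drawing: Algorithms for the Visualization of Graphs}. Prentice-Hall, 1999.

\bibitem{DLV} G.~Di Battista, G.~Liotta, and F.~Vargiu. Spirality and optimal orthogonal drawings. \emph{SIAM J. Comput.} 27, 1998.

\bibitem{DLM} E.~Di Giacomo, G.~Liotta, and F.~Montecchiani. Orthogonal planarity testing of bounded treewidth graphs. \emph{J. Comput. Syst. Sci.} 125, 2022.

\bibitem{DKLO} W.~Didimo, M.~Kaufmann, G.~Liotta, and G.~Ortali. Rectilinear planarity of partial 2-trees. arXiv:2208.12558, 2022.

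\bibitem{DL} W.~Didimo and G.~Liotta. Computing orthogonal drawings in a variable embedding setting. \emph{ISAAC}, 1998.

\bibitem{DLOP} W.~Didimo, G.~Liotta, G.~Ortali, and M.~Patrignani. Optimal orthogonal drawings of planar 3-graphs in linear time. \emph{SODA}, 2020. arXiv:1910.11782.

\bibitem{GT} A.~Garg and R.~Tamassia. On the computational complexity of upward and rectilinear planarity testing. \emph{SIAM J. Comput.} 31, 2001. Preliminary version in \emph{Graph Drawing}, 1994.

\bibitem{KPR} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. \emph{STOC}, 1993.

\bibitem{Le} H.~Le. Planar graphs embed into graphs with treewidth $O(\log n/\epsilon)$. arXiv:2611.31072, 2026.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36, 1979.

\bibitem{Miller} G.~L. Miller. Finding small simple cycle separators for 2-connected planar graphs. \emph{J. Comput. Syst. Sci.} 32, 1986.

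\bibitem{MW} P.~Mutzel and R.~Weiskircher. Bend minimization in planar orthogonal drawings using integer programming. \emph{SIAM J. Optim.} 17, 2006.

\bibitem{Ortali} G.~Ortali. Linear-time FPT rectilinear planarity testing of series-parallel graphs. arXiv:2610.37018, 2026.

\bibitem{Tamassia} R.~Tamassia. On embedding a graph in the grid with the minimum number of bends. \emph{SIAM J. Comput.} 16, 1987.

\bibitem{TT} R.~Tamassia and I.~G. Tollis. Planar grid embedding in linear time. \emph{IEEE Trans. Circuits Syst.} 36, 1989.

\end{thebibliography}

\end{document}
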